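\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ov}{\overline}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CW}{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Hidden tori in $\PSL_2(q)$ and hidden quadratic forms}
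\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a quantum algorithm, polynomial in $\log q$, which finds any hidden subgroup of $\PSL_2(q)$ of order at least $q-1$. Such an algorithm was known for Borel subgroups. The main new case is that of a maximal torus or its normalizer, which we recover from two coset states; one state does not suffice. The proof rests on a character sum identity for a product of two torus-invariant vectors. As an application, we solve the hidden polynomial problem of Childs, Schulman and Vazirani in polynomial time for homogeneous quadratic forms, in any number of variables and any characteristic.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns two oracle problems in quantum computation. In both, an algebraic object over a finite field $\F_q$ must be found from a function which reveals only its level sets.

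A function $f$ on a finite group \emph{hides} a subgroup $H$ if
\begin{equation}\label{eq:HSP}
f(g)=f(g')\iff gH=g'H.
\end{equation}
The hidden subgroup problem asks for generators of $H$, given quantum access to $f$. We consider the simple groups $\PSL_2(q)$. Likewise, a function $f$ on $\F_q^n$ hides a polynomial $Q$ if
\begin{equation}\label{eq:HPP}
f(x)=f(x')\iff Q(x)=Q(x').
\end{equation}
The hidden polynomial problem asks for $Q$, up to scaling and adding a constant. In either problem a query counts as one step, and one wants a running time polynomial in $\log q$.

\subsection{A brief history of the two problems}
The hidden subgroup problem has a polynomial time solution in abelian groups \cite{Shor,Kitaev}. In an arbitrary finite group polynomially many queries suffice \cite{EHK}, but efficient algorithms are rare. Two examples close to our subject are the algorithm of \cite{MRRS} for large subgroups of affine groups, and that of \cite{BCvD} for Heisenberg groups, which measures two coset states jointly.

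The first positive result for $\PSL_2(q)$ is due to Denney, Moore and Russell \cite{DMR}. They find a hidden Borel subgroup by intersecting it with a fixed one. They point out that their reduction has no evident extension to the other subgroups, and leave these open. Later work treated Borel and parabolic subgroups of $\GL_n(\F_q)$ \cite{Iva,DIKQS}. The paper \cite{DIKQS} also finds full unipotent subgroups, but in time polynomial in $q$. An efficient Fourier transform over $\GL_2(\F_q)$ was recently constructed in \cite{BPSGO}. For hidden tori and their dihedral normalizers we know of no earlier algorithm running in time $q^{o(1)}$. The method of intersection does not apply to them, because a maximal torus of $\PSL_2(q)$ meets all but at most two Borel subgroups trivially.

The hidden polynomial problem was posed by Childs, Schulman and Vazirani \cite{CSV}, who bounded its query complexity for typical polynomials and left its time complexity open. Efficient algorithms are known in bounded degree for graphs $y-h(x)$ \cite{DDW,DISW}, and for $g(y)-h(x)$ with $g$ known \cite{DHIS}. The latter family contains the diagonal binary quadratic forms. Decker, Ivanyos, Santha and Wocjan \cite{DISW} solved the quadratic case in fixed characteristic. Over a large prime field their reduction leads to the dihedral hidden subgroup problem, for which Kuperberg's algorithm \cite{Kup} takes time $2^{O(\sqrt{\log q})}$.

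\subsection{Main results}
We assume throughout that $q$ exceeds a suitable absolute constant. The characteristic is arbitrary and all implied constants are absolute. Algorithms succeed with probability at least $2/3$ unless another probability is stated.

\begin{thm}\label{thm:large}
There is a quantum algorithm which finds any hidden subgroup of $\PSL_2(q)$ of order at least $q-1$ in time $\poly(\log q)$.
\end{thm}

This covers every maximal subgroup except $A_4$, $S_4$, $A_5$ and the groups $\PSL_2(q^{1/r})$ with $r$ odd. Over prime fields we obtain a bound for subgroups of every size.

\begin{thm}\label{thm:prime}
Let $p$ be prime. Given $h\geq 1$, any hidden subgroup of $\PSL_2(p)$ of order at least $h$ can be found in quantum time $(1+p/h)\,\poly(\log p)$.
\end{thm}

The hardest case in both theorems is that of a subgroup normalizing a torus. A maximal torus of $\SL_2(\F_q)$ is the rotation group $T_Q$ of a binary quadratic form $Q$. We write $N_Q$ for its normalizer.

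\begin{thm}\label{thm:torus}
There is a quantum algorithm running in time $\poly(\log q)$ with the following property. Given two coset states of a subgroup $H\leq \SL_2(\F_q)$ which has index $m$ in $N_Q$, it outputs a nonzero multiple of $Q$ with probability at least
$$\frac{1}{m^2}\Big(\frac1{32}-O(q^{-1/2})\Big).$$
\end{thm}

The algorithm has two stages. First, an equivariant map turns a coset state into a torus-invariant vector $\sum_x\chi(Q(x))\ket{x}$ of a principal series representation. The multiplicative character $\chi$ is random, so two coset states give two unrelated characters $\chi_1,\chi_2$. This is the main difficulty.

In the second stage we compare the product of these two vectors with a function on symmetric matrices in which $Q$ enters only through a linear form. After suitable Fourier transforms, the inner product of the two is a sum whose nonzero terms all have the same phase, that of a Jacobi sum. The inner product is therefore large, and two further Fourier transforms reveal $Q$.

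The second stage also gives the following result.

\begin{thm}\label{thm:HPP}
Let $Q$ be a nonzero homogeneous quadratic polynomial in $n$ variables over $\F_q$, hidden as in \eqref{eq:HPP}. Then $Q$ can be found up to a scalar with $O(n^2)$ queries, in quantum time $\poly(n,\log q)$.
\end{thm}

\begin{remark}
\begin{enumerate}
\item The number of coset states in Theorem \ref{thm:torus} is optimal; see Remark \ref{rem:one}.
\item Theorem \ref{thm:torus} also finds hidden split and nonsplit Cartan subgroups of $\GL_2(\F_q)$ or $\PGL_2(q)$, and their normalizers. Their preimages in $\SL_2(\F_q)$ are the groups $T_Q$ and $N_Q$.
\item We do not obtain a polynomial time algorithm for small subgroups. That problem contains the dihedral one; see Remark \ref{rem:dihedral}. Nor do we treat inhomogeneous polynomials or degrees above two.
\end{enumerate}
\end{remark}

\section{Notation and preliminary facts}
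\subsection{Notation and basic tools}
Write $\F=\F_q$ and $G=\SL_2(\F)$. The group $G$ acts from the right on the space $V=\F^2$ of row vectors and preserves $[x,y]=x_1y_2-x_2y_1$. Put $V^\circ=V\setminus\{0\}$. For a line $L\subset V$, let $U_L\simeq(\F,+)$ be its pointwise stabilizer in $G$. This is also the stabilizer of each nonzero vector of $L$. The image of a subgroup $H\leq G$ in $\PSL_2(q)$ is denoted by $\ov H$.

Fix a nontrivial additive character $\psi$ of $\F$. Every multiplicative character, including the trivial one, is extended by $\chi(0)=0$. We need two standard estimates \cite[Chapter 5]{LN}.

\begin{lem}\label{lem:sums}
\begin{enumerate}
\item If $\mu$, $\nu$ and $\mu\nu$ are nontrivial, then $\big|\sum_{t\in\F}\mu(t)\nu(1+t)\big|=\sqrt q$.
\item If $\mu$ is nontrivial and $h\in\F[t]$ is quadratic with distinct roots in $\F_{q^2}$, then $\big|\sum_{t\in\F}\mu(h(t))\big|\leq\sqrt q$.
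\end{enumerate}
\end{lem}

For a finite set $S$, the Hilbert space $\C[S]$ has the orthonormal basis $\ket s$, $s\in S$. We identify its vectors with functions on $S$ and write $(f,f')=\sum_s\ov{f(s)}f'(s)$.

We call an operation \emph{efficient} if it takes quantum time $\poly(\log q)$. Fourier transforms over $\F$ and over cyclic groups are efficient \cite{vDHI,Kitaev}, and so are factoring and discrete logarithms \cite{Shor}. Hence we may fix a generator of $\F_{q^2}^\times$, name multiplicative characters by integers modulo $q-1$, apply phases $\chi(a)$ for $a\neq0$, and solve quadratic equations. A bijection which is efficiently computable in both directions can be applied in place. We run all these subroutines with error at most $q^{-10}$, which is absorbed in our estimates.

A procedure may abort, so a \emph{state} will be a positive semidefinite operator of trace at most one. The success probability of a procedure is a positive linear functional of its input. We use this as follows: if $\sigma\geq\sigma'\geq0$, then $\sigma\otimes\sigma\geq\sigma'\otimes\sigma'$, so success on two copies of $\sigma$ is at least as likely as on two copies of $\sigma'$.

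\subsection{Binary forms and toric vectors}\label{sec:tori}
A form $Q(x)=Ax_1^2+Bx_1x_2+Cx_2^2$ is nondegenerate if $B^2-4AC\neq0$. In that case $(V,Q)$ is isometric to $(E,\Nm)$, where $E=\F\times\F$ or $E=\F_{q^2}$. Put $\epsilon=1$ or $\epsilon=-1$ accordingly. Under this identification let
$$T_Q=\{x\mapsto ax:\Nm(a)=1\},\qquad N_Q=T_Q\cup\{x\mapsto a\ov x:\Nm(a)=-1\}.$$
The groups $T_Q$ are the maximal tori of $G$, and the groups $N_Q$ are their normalizers. They depend only on the line $\F Q$. We record their elementary properties.

The group $T_Q$ is cyclic of order $q-\epsilon$, and acts simply transitively on each conic $Q=c$ with $c\neq0$. A nonscalar element of $T_Q$ determines $\F Q$, since its eigenlines over $\F_{q^2}$ are the zeros of $Q$. Each element of $N_Q\setminus T_Q$ takes $Q$ to $-Q$ and has square $-1$. Given $Q$, one can efficiently compute a generator of $T_Q$ and an element of $N_Q\setminus T_Q$.

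\begin{defn}
For a nondegenerate $Q$ and a multiplicative character $\chi$, the toric vector $\varphi_\chi\in\C[V^\circ]$ is
$$\varphi_\chi(x)=\frac{\chi(Q(x))}{\sqrt{(q-1)(q-\epsilon)}}.$$
\end{defn}

The $\varphi_\chi$ form an orthonormal basis of the span of the indicator functions of the conics $Q=c$, $c\neq0$. They satisfy $\varphi_\chi(tx)=\chi^2(t)\varphi_\chi(x)$ for $t\in\F^\times$. They are fixed by $T_Q$, and also by $N_Q$ when $\chi(-1)=1$.

\subsection{Subgroups and coset states}
We use Dickson's classification in the following form.

\begin{thm}[{\cite[Chapter XII]{Dickson}, \cite[II.8]{Huppert}}]\label{thm:Dickson}
Let $H\leq G$ contain $-1$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $H$ stabilizes a line $L\subset V$, and $H\cap U_L\neq1$.
\item[(b)] $H\leq N_Q$ for some nondegenerate $Q$.
\item[(c)] $\ov H$ is isomorphic to $A_4$, $S_4$ or $A_5$.
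\item[(d)] $q=q_0^r$, and $\PSL_2(q_0)\leq\gamma\ov H\gamma^{-1}\leq\PGL_2(q_0)$ for some $\gamma\in\PGL_2(q)$.
\end{enumerate}
\end{thm}

Right translation by $G$ acts on both $\C[G]$ and $\C[V^\circ]$. On either space, $P_H$ denotes the orthogonal projection onto the $H$-fixed vectors. If $f$ hides $H\leq G$, then querying $f$ on the uniform superposition and discarding the answer gives the \emph{coset state}
\begin{equation}\label{eq:coset}
\rho_H=\frac{|H|}{|G|}P_H\qquad\text{on }\C[G].
\end{equation}

\section{Recovering a torus using toric vectors}
We first recover $Q$ from two toric vectors. In Section \ref{sec:orbit} we show how to extract such vectors from coset states, and deduce Theorem \ref{thm:torus}.

Binary forms $R=Ax_1^2+Bx_1x_2+Cx_2^2$ and symmetric matrices $P=\left(\begin{smallmatrix}p_1&p_0\\p_0&p_2\end{smallmatrix}\right)$ are in perfect duality, in every characteristic, under
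$$\pair{R,P}=Ap_1+Bp_0+Cp_2.$$
This pairing is characterized by $\pair{R,x^{\mathsf T}x}=R(x)$. For $w,y\in V$, let $R_{w,y}$ be the form $x\mapsto[x,w][x,y]$.

\begin{lem}\label{lem:identity}
Suppose that $\chi_1$, $\chi_2$ and $\chi=\chi_1\chi_2$ are nontrivial, and put $J=\sum_t\ov\chi_2(t)\chi(1+t)$. If $Q(y)\neq0$, then for all $w\in V$
\begin{equation}\label{eq:identity}
\sum_P\ov\chi_2(\det P)\,\chi(\pair{Q,P})\,\psi(\pair{R_{w,y},P})
=J\sum_{x\in V}\chi_1(Q(x))\,\chi_2(Q(y))\,\ov\chi([x,y])\,\psi([x,w]).
\end{equation}
\end{lem}

\begin{proof}
For $g\in G$, both summands are unchanged if we replace $x,y,w$ by $xg,yg,wg$, the matrix $P$ by $g^{\mathsf T}Pg$, and $Q$ by $x\mapsto Q(xg^{-1})$. So we may take $y=(0,1)$. Write $Q=Ax_1^2+Bx_1x_2+Cx_2^2$. Then
$$C=Q(y)\neq0,\qquad[x,y]=x_1,\qquad\pair{R_{w,y},P}=p_1w_2-p_0w_1.$$

When $p_1=0$, the only factor on the left which depends on $p_2$ is $\chi(Bp_0+Cp_2)$. Its sum over $p_2$ is zero.

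When $p_1\neq0$, put $x=(p_1,p_0)$ and $p_2=x_2^2/x_1+s$. With $a=Q(x)/x_1$ we have
$$\det P=x_1s,\qquad\pair{Q,P}=a+Cs,\qquad\pair{R_{w,y},P}=[x,w].$$
The sum over $s$ is evaluated by
$$\sum_s\ov\chi_2(s)\chi(a+Cs)=J\,\chi_1(a)\chi_2(C).$$
For $a\neq0$ this follows from the substitution $s=at/C$. For $a=0$ both sides vanish, as $\chi_1$ is nontrivial. Finally $\ov\chi_2(x_1)\chi_1(a)=\chi_1(Q(x))\ov\chi(x_1)$, and the terms with $x_1=0$ on the right of \eqref{eq:identity} are zero.
\end{proof}

\subsection{The case of two toric vectors}

\begin{prop}\label{prop:decode}
Let $Q$ be nondegenerate, and suppose that $\chi_1$, $\chi_2$ and $\chi=\chi_1\chi_2$ are nontrivial. There is an efficient algorithm which, given $\chi_1,\chi_2$ and one copy of $\varphi_{\chi_1}\otimes\varphi_{\chi_2}$, outputs a nonzero multiple of $Q$ with probability at least $1/2-O(1/q)$.
\end{prop}

\begin{proof}
The map $(w,y)\mapsto R_{w,y}$ takes the pairs with $[w,y]\neq0$ onto the forms with two distinct zeros in $\PP^1(\F)$. A point of a fibre is specified by saying which of the two zeros is $\F y$, in a fixed ordering of $\PP^1(\F)$, and by giving the first nonzero coordinate of $y$. So such a pair can be rewritten in place as $(R_{w,y},j)$, with $j\in\{1,2\}\times\F^\times$.

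Call the input registers $\ket{x,y}$. The algorithm is as follows.
\begin{enumerate}
\item Abort if $[x,y]=0$. Otherwise apply the phase $\ov\chi([x,y])$.
\item Apply $\ket x\mapsto q^{-1}\sum_w\psi([x,w])\ket w$.
\item Abort if $[w,y]=0$. Otherwise rewrite $(w,y)$ as $(R,j)$ and discard $j$.
\item Apply $\ket R\mapsto q^{-3/2}\sum_P\psi(-\pair{R,P})\ket P$.
\item Abort if $\det P=0$. Otherwise apply the phase $\chi_2(\det P)$.
\item Apply $\ket P\mapsto q^{-3/2}\sum_R\psi(\pair{R,P})\ket R$, and measure $R$.
\end{enumerate}

Put $\kappa=((q-1)(q-\epsilon))^{-1}$. After steps (1) and (2) the unnormalized state vectors are, respectively,
$$\Phi(x,y)=\kappa\,\chi_1(Q(x))\chi_2(Q(y))\ov\chi([x,y]),\qquad
\widehat\Phi(w,y)=\frac1q\sum_x\Phi(x,y)\psi([x,w]).$$
Both have squared norm $1-1/(q-\epsilon)$.

We check that little is lost in step (3). Fix $y$ with $Q(y)\neq0$. Restricting $\widehat\Phi(\cdot,y)$ to $w\in\F y$ corresponds to averaging $\Phi(\cdot,y)$ over the translations $x\mapsto x+ty$. If $[x,y]=0$, the average is zero. If $[x,y]\neq0$, then $Q(x+ty)$ is a quadratic polynomial in $t$ with distinct roots. By Lemma \ref{lem:sums}(2) the average then has absolute value at most $\kappa q^{-1/2}$. So the pairs with $[w,y]=0$ carry mass at most $q^3\kappa^2$, and
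\begin{equation}\label{eq:mass}
\sum_{[w,y]\neq0}|\widehat\Phi(w,y)|^2=1-O(1/q).
\end{equation}

Discarding $j$ is the same as measuring it in any orthonormal basis and forgetting the outcome. Choose a basis containing the uniform vector. We see that the state after step (3) is at least $\proj\Theta$, where
$$\Theta(R)=\frac1{\sqrt{2(q-1)}}\sum_{\substack{[w,y]\neq0\\R_{w,y}=R}}\widehat\Phi(w,y).$$

We compare $\Theta$ with the vector $\widehat\Psi$ given by
$$\Psi(P)=q^{-3/2}\,\ov\chi_2(\det P)\chi(\pair{Q,P}),\qquad
\widehat\Psi(R)=q^{-3/2}\sum_P\Psi(P)\psi(\pair{R,P}).$$
Put $\lambda=J/(\kappa q^2)$. Lemma \ref{lem:identity} says that $\widehat\Psi(R_{w,y})=\lambda\widehat\Phi(w,y)$ whenever $Q(y)\neq0$. In particular this holds on the whole support of $\widehat\Phi$. Hence
$$(\widehat\Psi,\Theta)=\frac{\ov\lambda}{\sqrt{2(q-1)}}\sum_{[w,y]\neq0}|\widehat\Phi(w,y)|^2.$$
By Lemma \ref{lem:sums}(1) we have $|\lambda|=\sqrt q\,(1+O(1/q))$. Together with \eqref{eq:mass} this gives
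\begin{equation}\label{eq:overlap}
|(\widehat\Psi,\Theta)|^2=\tfrac12+O(1/q).
\end{equation}

Now let $\Theta'$ be the image of $\Theta$ under steps (4) and (5), and put $\Omega(P)=q^{-3/2}\chi(\pair{Q,P})$. The adjoint of step (5) takes $\Omega$ to $\Psi$, and the adjoint of step (4) takes $\Psi$ to $\widehat\Psi$. Thus $(\Omega,\Theta')=(\widehat\Psi,\Theta)$.

The function $\Omega$ has sum zero and is invariant under translation by the kernel of $\pair{Q,\cdot}$. So its image under step (6) is supported on $\F^\times Q$. Since $\|\Omega\|\leq1$, the measurement lands in $\F^\times Q$ with probability at least $|(\Omega,\Theta')|^2$. The result follows from \eqref{eq:overlap}.
\end{proof}

\begin{remark}
The substitution in Lemma \ref{lem:identity} is the triangular decomposition used to evaluate gamma integrals on the cone of symmetric matrices \cite[Chapter VII]{FK}. Steps (1) and (2) are modelled on the elementary factors of the $\mathfrak{sl}_2$ $R$-matrix \cite{Der}. Steps (4)--(6) follow the pattern of the shifted character algorithm of van Dam, Hallgren and Ip \cite{vDHI}. An algorithm recovering a quadric from an oracle for its quadratic character is reported in \cite[\S10.20.1]{Senge}. In the last two works the oracle returns the values of one fixed character, which a level set oracle does not provide.
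\end{remark}

The characters need not be given in advance.

\begin{coro}\label{cor:mixed}
There is an efficient algorithm with the following property. Let $Q$ be nondegenerate, let $X$ be a set of multiplicative characters, and let $\sigma$ be a state on $\C[V]$ such that
$$\sigma\geq\beta\sum_{\chi\in X}\proj{\varphi_\chi}$$
for some $\beta>0$. On input $\sigma\otimes\sigma$, the algorithm outputs a nonzero multiple of $Q$ with probability at least $\beta^2(|X|^2-3|X|)(1/8-O(1/q))$.
\end{coro}

\begin{proof}
On each copy, abort if $x=0$, and otherwise measure the homogeneity character $\theta$ for the scaling action of $\F^\times$. To do so, write $x=tx_0$, where the first nonzero coordinate of $x_0$ is $1$. Then Fourier transform the discrete logarithm of $t$, measure, and undo the preceding steps. Next choose a square root of $\theta$ uniformly at random, aborting if there is none. Run Proposition \ref{prop:decode} with the two chosen characters.

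Suppose that the input is $\varphi_{\chi_1}\otimes\varphi_{\chi_2}$. The measurements then return $\chi_1^2,\chi_2^2$ and do not disturb the state. Both square roots are chosen correctly with probability at least $1/4$. At most $3|X|$ pairs in $X^2$ violate the hypothesis of Proposition \ref{prop:decode}. The bound follows by positivity.
\end{proof}

\subsection{The case of coset states}\label{sec:orbit}
Write $r_1,r_2$ for the rows of $g\in G$, so that $[r_1,r_2]=1$. For $k\in\F^\times$ define $\CW_k:\C[G]\to\C[V^\circ]$ by
$$\CW_k\ket g=\frac1q\sum_{t\in\F}\psi(kt)\ket{r_1+tr_2}.$$
This map commutes with right translation. Up to normalization it is the adjoint of the Jacquet integral, which maps the principal series to their Whittaker models. Set
$$\CW=\sum_{k\in\F^\times}\ket k\otimes\CW_k,\qquad
\CE(\rho)=\frac12\sum_{k\in\F^\times}\CW_k\,\rho\,\CW_k^*.$$
Let $u\in\C[V^\circ]$ be the uniform unit vector.

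\begin{lem}\label{lem:orbit}
We have $\|\CW\|\leq\sqrt2$. For every subgroup $H\leq G$,
\begin{equation}\label{eq:orbit}
\CE(\rho_H)\geq\frac{|H|}{2q(q+1)}\big(P_H-\proj u\big).
\end{equation}
\end{lem}

\begin{proof}
The $(v,g)$ entry of $\CW_k$ is $q^{-1}\psi(k[r_1,v])$ if $[v,r_2]=1$, and zero otherwise. We compute the $(v,v')$ entry of $\CW_k\CW_{k'}^*$. Fix $r_2$ with $[v,r_2]=[v',r_2]=1$. The possible first rows are $r_1=v+tr_2$, and together they contribute
$$q^{-2}\sum_t\psi\big((k'-k)t-k'[v,v']\big)=\delta_{k,k'}\,q^{-1}\psi(-k[v,v']).$$
The number of choices for $r_2$ is $q$ if $v=v'$, is $1$ if $[v,v']\neq0$, and is $0$ otherwise. Thus $\CW_k\CW_{k'}^*=0$ for $k\neq k'$, and
$$\CW_k\CW_k^*=1+F_k-q^{-1}M.$$
Here $F_k$ has entries $q^{-1}\psi(-k[v,v'])$, and $M$ has entry $1$ when $[v,v']=0$ and $0$ otherwise.

The matrix $F_k$ is a compression of a Hermitian unitary operator on $\C[V]$. The matrix $M$ is a direct sum of all-ones blocks of size $q-1$, so $M\geq(q-1)\proj u\geq0$. This proves $\CW\CW^*\leq2$. Summing over $k$ gives
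$$\sum_k\CW_k\CW_k^*=(q-1)+\frac1qM-\frac{q^2-1}{q}\proj u\geq(q-1)\big(1-\proj u\big).$$
By \eqref{eq:coset} and equivariance,
$$\CE(\rho_H)=\frac{|H|}{2|G|}P_H\Big(\sum_k\CW_k\CW_k^*\Big)P_H.$$
Since $|G|=q(q^2-1)$ and $P_Hu=u$, we obtain \eqref{eq:orbit}.
\end{proof}

To implement $\CE$ we factor $\CW$ through abelian Fourier transforms. The factorization reflects the classical expression of Bessel functions as Kloosterman sums \cite{PS}.

\begin{lem}\label{lem:implement}
There is an efficient operation $\CE'$ such that $\|\CE'(\rho)-\CE(\rho)\|_1\leq4q^{-1/2}$ for every state $\rho$ on $\C[G]$.
\end{lem}

\begin{proof}
Let $\Pi$ be the projection onto the span of those $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c\neq0$. On these we use the coordinates $(s,\tau,z)=(a/c,1/c,d/c)$. Let $\Pi'$ be the projection onto the span of those $v$ with $v_1\neq0$, and write such a vector as $v=(\alpha,\alpha\zeta)$.

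The equation $v=r_1+tr_2$ is equivalent to $t=\alpha\tau-s$ and $\zeta=z-\tau/\alpha$. So the entry of $\Pi'\CW\Pi$ from $(s,\tau,z)$ to $(k,\alpha,\zeta)$ is
$$\frac1q\,\psi(k\alpha\tau-ks)\,\delta_{\zeta,\,z-\tau/\alpha}
=\frac1{q^2}\sum_{\xi\in\F}\psi(\xi\zeta)\,\psi\big(-ks-\xi z+\tau(k\alpha+\xi/\alpha)\big).$$
Hence $\Pi'\CW\Pi$ is obtained by applying $\Pi$ and then the three maps
\begin{align*}
\ket{s,\tau,z}&\mapsto q^{-3/2}\sum_{k,\xi,\eta\in\F}\psi(-ks-\xi z+\tau\eta)\ket{k,\eta,\xi},\\
D:\ \ket{k,\eta,\xi}&\mapsto\sum_{\alpha\in\F^\times,\ k\alpha+\xi/\alpha=\eta}\ket{k,\alpha,\xi}\qquad(\text{and }0\text{ if }k=0),\\
\ket{k,\alpha,\xi}&\mapsto q^{-1/2}\sum_\zeta\psi(\xi\zeta)\ket{k,\alpha,\zeta}.
\end{align*}

The first and third maps are Fourier transforms. The equation in $D$ has at most two solutions $\alpha$. To apply $D/\sqrt2$, attach a register $j$ in the state $(\ket1+\ket2)/\sqrt2$. Abort if $k=0$ or if there are fewer than $j$ solutions. Otherwise replace $(\eta,j)$ by the $j$-th solution $\alpha$, in a fixed ordering of $\F$. This can be done in place, since $(k,\alpha,\xi)$ determines $\eta$ and $j$. We have thus implemented $\Pi'K\Pi$, where $K=\CW/\sqrt2$ is a contraction.

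The operation $\CE'$ chooses $g_0\in G$ uniformly, translates by $g_0$, applies $\Pi'K\Pi$, translates by $g_0^{-1}$, and discards $k$. By equivariance, the operator applied before discarding is $\Pi'_{g_0}K\Pi_{g_0}$, where $\Pi_{g_0}$ and $\Pi'_{g_0}$ are the translated projections.

The group $G$ is transitive on itself and on $V^\circ$. So both $1-\Pi_{g_0}$ and $1-\Pi'_{g_0}$ have the scalar $1/(q+1)$ as their average over $g_0$. For a unit vector $e$, it follows that
$$\mathbb E\,\|Ke-\Pi'_{g_0}K\Pi_{g_0}e\|\leq\mathbb E\,\|(1-\Pi'_{g_0})Ke\|+\mathbb E\,\|(1-\Pi_{g_0})e\|\leq2q^{-1/2}.$$
For vectors $e_1,e_2$ of norm at most one, we have $\big\|\proj{e_1}-\proj{e_2}\big\|_1\leq2\|e_1-e_2\|$. Discarding $k$ does not increase the trace norm. This proves the lemma for pure states, and the general case follows by convexity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Apply $\CE'$ to each coset state, and run Corollary \ref{cor:mixed} on the results.

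Suppose first that $H=N_Q$. Let $X$ be the set of nontrivial characters with $\chi(-1)=1$, so that $|X|\geq(q-3)/2$. The vectors $\varphi_\chi$ with $\chi\in X$ are orthonormal, fixed by $N_Q$, and orthogonal to $u$. Hence \eqref{eq:orbit} gives
$$\CE(\rho_{N_Q})\geq\frac{q-\epsilon}{q(q+1)}\sum_{\chi\in X}\proj{\varphi_\chi}.$$
By Corollary \ref{cor:mixed} and Lemma \ref{lem:implement}, we succeed with probability at least $1/32-O(q^{-1/2})$.

If $H$ has index $m$ in $N_Q$, then $P_H\geq P_{N_Q}$, so $\rho_H\geq\rho_{N_Q}/m$. The theorem follows by applying positivity to the whole procedure.
\end{proof}

\begin{remark}\label{rem:one}
One coset state is not enough. Let $N$ run over the $|G|/|N_Q|$ conjugates of $N_Q$, and let $(M_N)$ be any measurement. By \eqref{eq:coset} we have $\rho_N\leq|N_Q|/|G|$. So the average probability of identifying $N$ is at most
$$\frac{|N_Q|^2}{|G|^2}\sum_N\operatorname{tr}M_N\leq\frac{|N_Q|^2}{|G|}=O(1/q).$$
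\end{remark}

\section{The hidden subgroup problem in $\PSL_2(q)$}
Composing the oracle with $G\to\PSL_2(q)$, we may assume that $f$ hides a subgroup $H\leq G$ containing $-1$. Membership in $H$ is tested by comparing $f(g)$ with $f(1)$.

For each case of Theorem \ref{thm:Dickson} we give a procedure which, with probability bounded below, lists elements of $G$ among which are generators of $H$. This suffices even though the case is not known. Indeed, we run every procedure a constant number of times, stopping it if it exceeds its time bound, and output the listed elements which lie in $H$.

\subsection{Large subgroups}
Subgroups with many unipotent elements can be located by Lemma \ref{lem:orbit} alone.

\begin{lem}\label{lem:lines}
Let $L\subset V$ be a line. Measuring $\CE(\rho_H)$ in the standard basis gives a vector of $L$ with probability at least
$$\frac1{2q(q+1)}\Big((q-1)|H\cap U_L|-\frac{|H|}{q+1}\Big).$$
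\end{lem}

\begin{proof}
At a nonzero $v\in L$, the diagonal entry of $P_H$ is $|H\cap U_L|/|H|$, and that of $\proj u$ is $1/(q^2-1)$. Sum the diagonal entries in \eqref{eq:orbit} over the $q-1$ such vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
We have $|\ov H|\geq q-1>60$, so case (c) does not occur.

\emph{Case (a).} We claim that $U_L\leq H$. Put $U_0=H\cap U_L$ and identify $U_L$ with $\F$. Conjugation on $U_L$ identifies $\ov H/\ov{U_0}$ with a subgroup of $\F^\times$. Let $\F_{q_0}$ be the subfield generated by this subgroup. Then $U_0$ is a nonzero $\F_{q_0}$-subspace of $\F$. If it were proper, we would have $q_0<q$ and
$$|\ov H|\leq\frac q{q_0}(q_0-1)\leq q-2.$$
This proves the claim.

Since $|H|\leq q(q-1)$, Lemmas \ref{lem:implement} and \ref{lem:lines} produce $L$ with probability at least $1/2-O(q^{-1/2})$. Choose a split maximal torus $T$ stabilizing $L$. Then $H=U_L(H\cap T)$, and the abelian hidden subgroup algorithm finds $H\cap T$.

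\emph{Case (b).} Since $|\ov{N_Q}|\leq2(q+1)$, the index $m$ of $H$ in $N_Q$ is at most $2$. Theorem \ref{thm:torus} produces $\F Q$ with probability bounded below. The abelian algorithm then finds $H\cap T_Q$, which has index at most $2m$ in $N_Q$. We list a generator of this group and a representative of each of its cosets in $N_Q$.

\emph{Case (d).} If $r=1$, then $H=G$, and we list standard generators of $G$. If $r\geq3$, then $|\ov H|\leq q_0^3-q_0\leq q-2$, which is excluded. So let $r=2$, and put $\mathcal B=\PP^1(\F_{q_0})\gamma\subset\PP^1(\F)$.

We have $|H|\leq2q_0^3$, and $|H\cap U_L|=q_0$ for each of the $q_0+1$ lines $L\in\mathcal B$. By Lemma \ref{lem:lines}, measuring $\CE(\rho_H)$ gives each of these lines with probability at least $(1-O(1/q))/(2q_0)$. By Lemma \ref{lem:implement}, three runs of $\CE'$ therefore give three distinct points of $\mathcal B$ with probability at least $1/8-O(q^{-1/2})$.

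Compute the element $\gamma'\in\PGL_2(q)$ which takes $0,1,\infty$ to these points. Then $\gamma'\in\PGL_2(q_0)\gamma$. So $\ov H$ is either $\gamma'^{-1}\PSL_2(q_0)\gamma'$ or $\gamma'^{-1}\PGL_2(q_0)\gamma'$. Both groups lie in $\PSL_2(q)$, since every element of $\F_{q_0}$ is a square in $\F$. We list generators of both preimages in $G$.
\end{proof}

\subsection{Prime fields}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
Now $q=p$. In case (a) we have $U_L\leq H$ automatically, and in case (d) we have $H=G$. The procedures above apply to both.

Suppose next that $|\ov H|\leq60$, which includes case (c). Then $h\leq60$, so we may spend time $p\cdot\poly(\log p)$. The trace of any element of $H$ has the form $\omega+\omega^{-1}$, where $\omega\in\F_{p^2}^\times$ has order at most $120$. There are $O(1)$ such traces. The elements of $G$ with these traces form an explicitly parametrized set of size $O(p^2)$. Grover search in this set \cite{BHMT} finds the at most $120$ elements of $H$ in $O(p)$ iterations.

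It remains to treat $H\leq N_Q$ with $|\ov H|>60$. The index $m$ is at most $(p+1)/h$. Every element of $\ov H$ of order greater than $2$ lies in $\ov{T_Q}$ and determines $\F Q$. Such elements exist, because $\ov H\cap\ov{T_Q}$ is cyclic of order greater than $30$. So a nondegenerate form $Q'$ is proportional to $Q$ if and only if $|\ov H\cap\ov{T_{Q'}}|>2$.

This condition can be tested with $O(\log p)$ queries. For each divisor $\ell$ of $|\ov{T_{Q'}}|$ which is $4$ or an odd prime, test one element of order $\ell$ of $\ov{T_{Q'}}$ for membership in $\ov H$.

The algorithm of Theorem \ref{thm:torus} passes this test with probability at least a constant times $m^{-2}$. Run it with its measurements deferred. Amplitude amplification \cite{BHMT} then finds $\F Q$ in $O(m)$ iterations. We finish as in case (b) above, listing at most $2m$ coset representatives.
\end{proof}

\begin{remark}\label{rem:dihedral}
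Suppose that $2n$ divides $p-1$, and fix a split form $Q$. The quotient of $\ov{N_Q}$ by the subgroup of index $n$ in $\ov{T_Q}$ is dihedral of order $2n$. A hiding function on this quotient extends efficiently to $\PSL_2(p)$, by using a canonical representative of each left coset of $\ov{N_Q}$. So Theorem \ref{thm:prime} with $h=(p-1)/(2n)$ includes the hidden subgroup problem for the dihedral group of order $2n$. Removing the factor $1+p/h$ would solve that problem in time $\poly(\log p)$.
\end{remark}

\section{An application to hidden polynomials}
We now turn to Theorem \ref{thm:HPP}. Suppose first that a nondegenerate binary form $Q$ is hidden as in \eqref{eq:HPP}. Querying the uniform superposition on $V$ and discarding the answer gives the \emph{level set state}
$$\sigma_Q=\sum_{c}\frac{|S_c|}{q^2}\proj{S_c},$$
where $S_c=\{x:Q(x)=c\}$ and $\ket{S_c}$ is the uniform unit vector on $S_c$. By Section \ref{sec:tori},
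$$\sigma_Q\geq\frac{q-\epsilon}{q^2}\sum_\chi\proj{\varphi_\chi},$$
the sum being over all $q-1$ characters. Corollary \ref{cor:mixed} therefore gives the following.

\begin{prop}\label{prop:binary}
From two level set states of a nondegenerate binary form $Q$, one can efficiently obtain a nonzero multiple of $Q$ with probability at least $1/8-O(1/q)$.
\end{prop}

In $n$ variables we use this on random planes to find collisions of $f$. Each collision is a linear equation for the coefficients of $Q$.

\begin{proof}[Proof of Theorem \ref{thm:HPP}]
We maintain a linear space $\mathcal L$ of quadratic forms on $\F^n$, initially the space of all forms. In each round we choose a uniformly random $2\times n$ matrix $Z$ over $\F$. For a form $R$ on $\F^n$, put $R_Z(x)=R(xZ)$. The function $x\mapsto f(xZ)$ hides $Q_Z$. We attempt to produce two pairs $(x,x')\in V^2$, as follows.
\begin{enumerate}
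\item Run the algorithm of Proposition \ref{prop:binary} on two level set states of $Q_Z$. If it returns a nondegenerate form $Q'$, choose $x,x'$ independently and uniformly on the conic $Q'=1$. This is efficient, as the conic is an orbit of $T_{Q'}$.
\item Apply the Fourier transform of $V$ to one level set state of $Q_Z$ and measure, obtaining a linear form $\ell'$. If $\ell'\neq0$, choose $(x,x')$ uniformly subject to $\ell'(x)=\ell'(x')$.
\end{enumerate}
For each pair we test whether $f(xZ)=f(x'Z)$. If so, we impose the linear condition $R(xZ)=R(x'Z)$ on $\mathcal L$. Thus $Q\in\mathcal L$ at all times.

Suppose that $\dim\mathcal L>1$ at the start of a round, and fix $R\in\mathcal L\setminus\F Q$. We claim that the round removes $R$ with probability at least $1/8-O(1/q)$. The polynomial $Q(z)R(z')-Q(z')R(z)$ in the rows $z,z'$ of $Z$ is nonzero of degree $4$. By the Schwartz--Zippel lemma, $Q_Z$ and $R_Z$ are linearly independent with probability at least $1-4/q$. Assume that they are.

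If $Q_Z$ is nondegenerate, then in (1) we have $Q'\in\F^\times Q_Z$ with probability at least $1/8-O(1/q)$. In that event the pair passes the test. The conic $Q'=1$ is absolutely irreducible, and no polynomial $R_Z-c$ is a multiple of $Q'-1$. By B\'ezout's theorem, $R_Z$ takes each value at most four times on this conic. Hence $R_Z(x)\neq R_Z(x')$ with probability at least $1-4/(q-1)$.

If $Q_Z$ is degenerate, then $Q_Z=a\ell^2$ for some $a\neq0$ and some nonzero linear form $\ell$ over $\F$. This also holds in characteristic $2$, since $\F$ is perfect. Each level set is a union of at most two cosets of $\ker\ell$. So in (2) the form $\ell'$ is a multiple of $\ell$, and it is zero with probability at most $2/q$. When $\ell'\neq0$, the pair passes the test. In coordinates with $\ell=x_1$, we have $R_Z=Ax_1^2+Bx_1x_2+Cx_2^2$ with $(B,C)\neq(0,0)$. Therefore $R_Z(x_1,x_2)-R_Z(x_1,x_2')$ is a nonzero polynomial of degree $2$, and it vanishes with probability at most $2/q$.

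This proves the claim. So as long as $\dim\mathcal L>1$, each round lowers the dimension with probability at least $1/10$. The expected number of rounds until $\mathcal L=\F Q$ is at most $5n(n+1)$. By Markov's inequality, $15n(n+1)$ rounds suffice with probability at least $2/3$. Each round makes at most seven queries and takes time $\poly(n,\log q)$.
\end{proof}

\end{document}
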